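# A short proof of online Beck–Fiala at nearly logarithmic sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the online Beck–Fiala theorem of Altschuler and Tikhomirov. Like them, we couple three stationary Metropolis walks. Our coupling is a table with four rows. Our potential is a finite sum of exponentials, so its analysis consists of termwise inequalities and one Chernoff bound. The proof also gives a slightly stronger theorem: $O(\sqrt d)$ prefix discrepancy for $T$ vectors of sparsity $d$ whenever $d\ge 3\log T\,(\log\log T)^2$ and $T$ is large.

## 1. Introduction

Vectors $a_1,\dots,a_T\in[-1,1]^n$, each with at most $d$ nonzero coordinates, are fixed in advance and revealed one at a time. On seeing $a_t$, a randomized algorithm must irrevocably choose a sign $\varepsilon_t\in\{-1,1\}$. Its goal is to minimize the *prefix discrepancy*
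$$
D_T=\max_{t\le T}\Big\|\sum_{s\le t}\varepsilon_sa_s\Big\|_\infty .
$$
All logarithms are natural.

### Previous results

Kulkarni, Reis and Rothvoss [KRR] achieved $D_T=O(\sqrt{d\log T})$ with high probability. They also showed that $\Omega(\sqrt{\log T})$ is unavoidable, even for $d=2$. Aden-Ali [A] obtained the same upper bound in linear time. The offline Beck–Fiala conjecture was settled in 2026 (see [GFL, KL]), but it concerns only the final sum, with all vectors known in advance.

The best known online result is due to Altschuler and Tikhomirov [AT, Theorem 1.1]. For every $\eta>0$ and $d\ge2$, they give an algorithm with
$$
\mathbb P\{D_T>C_\eta\sqrt d\}\le C_\eta T\exp\Big(-\frac{c_\eta d}{\log^{2+\eta}(ed)}\Big).
$$
For large $T$, this probability is at most $1/T$ once $d\ge C'_\eta\log T\,(\log\log T)^{2+\eta}$. To my knowledge, theirs is the only proof so far.

### What is new

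We prove their theorem at the endpoint $\eta=0$.

**Theorem.** *There are absolute constants $C,T_0$ with the following property. For every $d\ge2$ there is a randomized online algorithm such that, for every $T$ and every fixed sequence $a_1,\dots,a_T\in[-1,1]^n$ with at most $d$ nonzero coordinates in each vector,*
$$
\mathbb P\{D_T>C\sqrt d\}\le 6T\exp\Big(-\frac{d}{\log^{2}(ed)}\Big).\tag{1}
$$
*In particular, if $T\ge T_0$ and $d\ge3\log T\,(\log\log T)^2$, then $D_T\le C\sqrt d$ with probability at least $1-1/T$.*

Since $\log(ed)\ge1$, this implies [AT, Theorem 1.1] for every $\eta>0$, with constants independent of $\eta$.

The framework is borrowed. Stationary walks were used for online discrepancy by Liu, Sah and Sawhney [LSS] and by Smirnov and Vershynin [SV]. Coupling three Metropolis walks so that their steps add up to a sign is Aden-Ali's idea [A]. Applying it to a product density whose curvature is small with high probability is the idea of [AT]. We replace both technical parts of that argument.

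1. **The coupling.** The proof in [AT] imports a coupling lemma from [A]. There it is proved by solving a system of linear inequalities and then using one of two sampling schemes. We write down a coupling explicitly and check its marginals in one line.

2. **The density.** The proof in [AT] uses the singular potential $\exp((1-y^2)^{-2/\eta})$ on $(-1,1)$. It must keep steps away from the boundary and control the second derivative over a whole step. The resulting curvature bound has no exponential moment, so it also needs a tail estimate, a truncation and a tail integration. Our potential is finite everywhere and its curvature has an exponential moment, so all of these steps disappear. Giving up compact support also removes $\eta$: the argument in [AT, §3.1] that forces an exponent above $2$ applies only to potentials that blow up.

Sections 2–4 contain the whole proof and use no outside results.

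## 2. The coupling

The statement of this lemma is from [A]. The construction is new.

**Lemma 1.** *Let $\alpha_j,\beta_j\in[0,1]$ satisfy $\alpha_j+\beta_j\ge1$ for $j=1,2,3$. There are random variables $\delta_1,\delta_2,\delta_3\in\{-1,0,1\}$ whose sum is always $\pm1$ and such that*
$$
\mathbb P\{\delta_j=1\}=\alpha_j/3,\qquad \mathbb P\{\delta_j=-1\}=\beta_j/3.\tag{2}
$$

*Proof.* Put $\gamma_j=\alpha_j+\beta_j-1\in[0,1]$. Let $\sigma_j$ be a random sign, equal to $1$ with probability $\alpha_j-\gamma_j/2$ and to $-1$ with probability $\beta_j-\gamma_j/2$. These two numbers are nonnegative and add up to $1$. Independently of the signs, choose a uniformly random ordering $(p,q,r)$ of $\{1,2,3\}$, and then a row of this table:

| probability | $\delta_p$ | $\delta_q$ | $\delta_r$ |
|:-:|:-:|:-:|:-:|
| $(1-\gamma_p)/2$ | $0$ | $\sigma_q$ | $0$ |
| $(1-\gamma_p)/2$ | $0$ | $0$ | $\sigma_r$ |
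| $\gamma_p/2$ | $\sigma_q$ | $0$ | $0$ |
| $\gamma_p/2$ | $-\sigma_q$ | $\sigma_q$ | $\sigma_r$ |

Every row sums to $\pm1$. Given the signs and the ordering, $\delta_p$ takes each of the values $\pm1$ with probability $\gamma_p/2$. For $j\ne p$, the variable $\delta_j$ is $\sigma_j$ or $0$, with probability $1/2$ each. Hence
$$
\mathbb P\{\delta_j=1\}=\frac13\cdot\frac{\gamma_j}{2}+\frac23\cdot\frac12\Big(\alpha_j-\frac{\gamma_j}{2}\Big)=\frac{\alpha_j}{3},
$$
and likewise $\mathbb P\{\delta_j=-1\}=\beta_j/3$. ∎

## 3. The potential

Let $k=\lceil\log d\rceil$, so that $1\le k\le\log(ed)$. For $y\in\mathbb R$ define
$$
u(y)=\sum_{m=-k}^{k}w_m(y),\qquad w_m(y)=e^{my-|m|}.
$$
Then $u''=\sum_m m^2w_m$. Comparing term by term gives
$$
e^{k(|y|-1)}\le u''(y)\le k^2u(y),\tag{3}
$$
$$
u''(y)\le 2u(y)^3,\tag{4}
$$
$$
u(y+s)+u(y-s)-2u(y)\le 2s^2u''(y)\qquad\text{for }|s|\le 1/k.\tag{5}
$$

- For (3), use the terms $m=\pm k$ on the left and $m^2\le k^2$ on the right.
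- For (4), expand $u^3$. There are $\binom{|m|+2}{2}\ge m^2/2$ ways to write $m=m_1+m_2+m_3$ with all $m_i\ge0$ or all $m_i\le0$. Each contributes $w_{m_1}w_{m_2}w_{m_3}=w_m$.
- For (5), the left side equals $\sum_m2(\cosh(ms)-1)\,w_m(y)$, and $\cosh z-1\le z^2$ for $|z|\le1$.

We also have $u(y)\ge e^{|y|-1}$ everywhere, and $u(y)\le\sum_{m\in\mathbb Z}e^{-|m|/2}<5$ for $|y|\le1/2$. So $Z=\int_{\mathbb R}e^{-u(y)}\,dy$ satisfies $e^{-5}\le Z<\infty$. Define a probability density on $\mathbb R^n$ by
$$
f(x)=\prod_{i=1}^n\frac{e^{-u(x_i)}}{Z}.
$$

**Lemma 2.** *There is an absolute constant $K\ge2$ such that, if $X$ has density $f$ and $I$ is a set of at most $d$ coordinates, then*
$$
\mathbb P\Big\{\sum_{i\in I}u''(X_i)>Kd\Big\}\le e^{-d/k^2}.
$$

*Proof.* Let $z=u''/(2k^2)$. By (3) and (4), $0\le z\le u/2$ and $z\le u^3/k^2$. Therefore
$$
e^z\le1+ze^z\le1+k^{-2}u^3e^{u/2}.
$$
Since $e^{u/2}\ge(u/2)^4/4!$, we have $u^3e^{-u/2}\le384/u\le384\,e^{1-|y|}$. Thus, with $M=768e^6$,
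$$
\mathbb E\,e^{u''(X_i)/(2k^2)}\le1+\frac1{k^2Z}\int_{\mathbb R}u^3e^{-u/2}\,dy\le1+\frac M{k^2}\le e^{M/k^2}.
$$
By independence and Markov's inequality, the probability in question is at most $\exp\big((M-K/2)\,d/k^2\big)$. Take $K=2M+2$. ∎

## 4. Proof of the theorem

Put $L=\sqrt{2Kd}$ and $v_t=a_t/L$, and let $I_t$ be the support of $a_t$. Since $k\le\log(ed)\le2\sqrt d\le L$, every entry of $v_t$ has absolute value at most $1/L\le1/k$.

**The algorithm.** Sample three points $X_0^1,X_0^2,X_0^3\in\mathbb R^n$ independently from $f$. In round $t$:

1. For $j=1,2,3$, compute
$$
\alpha_j=\min\Big\{1,\frac{f(X_{t-1}^j+v_t)}{f(X_{t-1}^j)}\Big\},\qquad
\beta_j=\min\Big\{1,\frac{f(X_{t-1}^j-v_t)}{f(X_{t-1}^j)}\Big\}.
$$
2. If $\alpha_j+\beta_j\ge1$ for all $j$, sample $\delta_1,\delta_2,\delta_3$ by Lemma 1 and output $\varepsilon_t=\delta_1+\delta_2+\delta_3$. Otherwise, sample the $\delta_j\in\{-1,0,1\}$ independently with the laws (2) and output $\varepsilon_t=1$.
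3. Set $X_t^j=X_{t-1}^j+\delta_jv_t$.

**Every $X_t^j$ has density $f$.** In both cases of step 2, $\delta_j$ has the law (2) given the past, and this law depends only on $X_{t-1}^j$ and the fixed vector $v_t$. Suppose $X_{t-1}^j$ has density $f$. The density of mass moving from $x$ to $x+v_t$ is then $\frac13\min\{f(x),f(x+v_t)\}$. This is also the density of mass moving from $x+v_t$ to $x$. So $X_t^j$ has density $f$, and the claim follows by induction.

**The good event.** Call $x\in\mathbb R^n$ *$t$-good* if $\sum_{i\in I_t}u''(x_i)\le Kd$. Let $G$ be the event that $X_{t-1}^j$ and $X_t^j$ are both $t$-good for all $t\le T$ and all $j$. Lemma 2 and a union bound give
$$
\mathbb P(G^c)\le6Te^{-d/k^2}\le6T\exp\big(-d/\log^2(ed)\big).
$$
It remains to bound $D_T$ on $G$.

**On $G$, every round uses Lemma 1.** Let $x$ be $t$-good and put $r_\pm=f(x\pm v_t)/f(x)$. Summing (5) over $I_t$ gives
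$$
-\log(r_+r_-)\le\frac2{L^2}\sum_{i\in I_t}u''(x_i)\le1.
$$
Hence $r_++r_-\ge2\sqrt{r_+r_-}\ge2e^{-1/2}>1$, which implies $\min\{1,r_+\}+\min\{1,r_-\}\ge1$. So on $G$ the test in step 2 always succeeds, and the steps telescope:
$$
\sum_{s\le t}\varepsilon_sa_s=L\sum_{j=1}^3\big(X_t^j-X_0^j\big)\qquad\text{for all }t\le T.\tag{6}
$$

**On $G$, the walks move a bounded distance.** If $x$ is $t$-good and $i\in I_t$, then (3) gives
$$
e^{k(|x_i|-1)}\le u''(x_i)\le Kd\le Ke^k,
$$
so $|x_i|\le R:=2+\log K$. Coordinate $i$ of a walk can change only in a round $t$ with $i\in I_t$. On $G$, it lies in $[-R,R]$ both before and after each such round. It therefore either never changes or stays in $[-R,R]$ throughout. In both cases it remains within $2R$ of its initial value.

By (6), on $G$ we have $D_T\le6RL=C\sqrt d$, where $C=6R\sqrt{2K}$. This proves (1).

Finally, $d/\log^2(ed)$ is increasing for $d\ge e$, and it equals $(3+o(1))\log T$ at $d=3\log T\,(\log\log T)^2$. For this and all larger $d$, the right side of (1) is at most $6T^{-2+o(1)}$, which is at most $1/T$ for large $T$. ∎

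## 5. Remarks

Neither remark is needed for the theorem.

**Running time.** The algorithm does not need to know $T$. Count arithmetic operations, exponentials, logarithms and uniform samples at unit cost. The function $u$ is a sum of two geometric progressions, so it can be evaluated in $O(1)$ operations. Since $u(y)\ge e^{|y|-1}\ge|y|$, we can sample from $e^{-u}/Z$ by rejection from $\frac12e^{-|y|}$, with acceptance probability $Z/2\ge e^{-5}/2$. Round $t$ involves only the coordinates in $I_t$. For input in sparse form, the expected total cost is therefore $O(n+T+\sum_t|I_t|)$, as in [AT].

**The exponent $2$ in (1) cannot be lowered below $1$.** Spencer [S] showed that, for some $c>0$ and all large $m$, an *adaptive* adversary presenting $m$ vectors in $\{-1,1\}^m$ can force $D_m\ge c\sqrt{m\log m}$; see also [BS, §1.1]. An oblivious adversary can guess the $m$ signs uniformly in advance and play this strategy against its guesses, an idea also used in [KRR]. All guesses are right with probability $2^{-m}$.

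Given any constant $C$ and large $d$, choose $m=O_C(d/\log d)$ with $m\le d$ and $c\sqrt{m\log m}>C\sqrt d$. By averaging, every algorithm has a fixed input of length $T=m\le d$ on which
$$
\mathbb P\{D_T>C\sqrt d\}\ge\exp\big(-O_C(d/\log d)\big).
$$
We leave open the best exponent between $1$ and $2$.
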